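\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Rough diffusivities and a single final state]{A single final state determines a rough diffusivity in the plane, and never in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
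\subjclass[2020]{Primary 35R30; Secondary 35K20, 35R05, 55M20}
\keywords{Inverse parabolic problem, final state, measurable diffusivity, nonuniqueness, convex integration, Borsuk--Ulam theorem}

\begin{document}

\begin{abstract}
We answer Alessandrini's final-data problem for the heat equation with smooth inputs and a scalar diffusivity that is only uniformly elliptic. In every dimension $n\ge3$, no experiment works. For each initial datum, boundary input, and observation time, there are two distinct diffusivities with the same prescribed boundary values and the same final state. They can be found in any uniform neighborhood of a smooth positive coefficient, and they can be chosen continuous if the boundary input is spatially constant. In dimension two, one exponential input determines every measurable diffusivity with given ellipticity bounds, and no boundary information on the coefficient is needed.
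\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om\subset\R^n$ is a bounded connected open set with smooth boundary, $n\ge2$, and $T>0$. An \emph{experiment} is a pair of real functions $h\in C^\infty(\cOm)$ and $g\in C^\infty(\partial\Om\times[0,T])$, which need not be compatible at $t=0$. For $0<\kappa<1$ and $a$ in
\[
\cA_\kappa=\{a\in L^\infty(\Om):\ \kappa\le a\le\kappa^{-1}\},
\]
let $u_a$ be the weak solution of
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu-\Div(a\nabla u)=0&\text{in }\Om\times(0,T),\\
u=g&\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)=h&\text{in }\Om.
\end{cases}
\end{equation}
Problem~8.2 of \cite{Ale20} asks for an experiment such that $u_a(T)$, together with the boundary values of $a$, determines $a$. Uniform ellipticity is the only hypothesis placed there on the scalar coefficient.

At time $T$, equation \eqref{eq:heat} is a stationary continuity equation for $a$ along $\nabla u_a(T)$. Its source $\partial_tu_a(T)$ is not observed and depends nonlocally on $a$. A positive answer therefore requires a uniqueness theorem for transport along a discontinuous field. A negative answer requires a counterexample for every experiment, with no control over the critical points of the final state or the size of the nonlocal term.

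\subsection{Related results}

The problem comes from groundwater modelling and goes back to \cite{AV}. On an interval, uniqueness for suitable monotone inputs is proved in \cite{Isa}. In dimensions two and three, \cite{Tri} obtains Lipschitz stability for $C^1$ diffusivities when $T$ is large, under conditions on the spectrum and the initial datum.

The closest earlier result is \cite[Theorem~1.1]{LL}. For $h=1$ and $g=\e^{\lambda t}$, it gives uniqueness and Lipschitz stability at any prescribed time and in every dimension $n\ge2$. The coefficients lie in a bounded subset of $C^{1,\alpha}(\cOm)$, their boundary values are known, and $\lambda$ depends on the $C^{1,\alpha}$ bound. Our planar theorem uses the same experiment, and we take from \cite{LL} the idea of absorbing the unobserved term by increasing $\lambda$.

For the elliptic problem with one interior solution, uniqueness under regularity assumptions on the coefficient is proved in \cite{Ric,Ale86,BCDPW}. Without regularity, the question is tied to the chain rule for the divergence. Planar results on uniqueness and the chain rule, based on stream functions and the weak Sard property, are given in \cite{ABC,BG}; see also \cite{GK}. In dimension three, the chain rule fails for bounded fields \cite{CGSW}, and nonuniqueness in Calder\'on's problem for bounded measurable scalar conductivities is obtained in \cite{OAI}. These counterexamples are stationary and do not compare two heat flows with prescribed initial and boundary data.

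\subsection{Main results}

\begin{theorem}\label{thm:no}
Let $n\ge3$, $T>0$, and let $(h,g)$ be any experiment. Let $a_0\in C^\infty(\cOm)$ and $0<\varepsilon<\min a_0$. There are distinct $a_1,a_2\in L^\infty(\Om)$ such that $\norm{a_j-a_0}_\infty<\varepsilon$, the difference $a_j(x)-a_0(x)$ tends to zero uniformly as $x\to\partial\Om$, and
\[
u_{a_1}(T)=u_{a_2}(T)\quad\text{in }\Om.
\]
Given $q\in\mathbb N$ and a map $\Lambda$ from $\{a:\norm{a-a_0}_\infty<\varepsilon\}$ to $\R^q$ that is continuous in the $L^1$ norm, one can also require $\Lambda(a_1)=\Lambda(a_2)$. If
\begin{equation}\label{eq:G}
g(\cdot,T)\text{ is constant or has finitely many critical points on }\partial\Om,
\end{equation}
then $a_1$ and $a_2$ can, in addition, be chosen in $C(\cOm)$.
\end{theorem}

Thus, the answer is negative for $n\ge3$, even if the experiment is designed from the ellipticity bounds and the boundary values, and even if finitely many further quantities are measured. Examples of such quantities are Dirichlet eigenvalues and weighted averages of $u_a$ in space and time. The exponential input satisfies \eqref{eq:G}. Hence, for $n\ge3$, the uniqueness theorem of \cite{LL} fails for continuous coefficients at every rate $\lambda$.

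\begin{theorem}\label{thm:yes}
Let $n=2$, $T>0$, and $0<\kappa<1$. There is $\lambda_0=\lambda_0(\Om,\kappa,T)$ such that, for $\lambda\ge\lambda_0$, $h=1$, and $g=\e^{\lambda t}$, the map $a\mapsto u_a(T)$ is injective on $\cA_\kappa$. More precisely, there is $C=C(\Om,\kappa,T,\lambda)$ such that
\begin{equation}\label{eq:stab}
\norm{a_1-a_2}_\infty\le C\norm{\Div(a_1\nabla(u_{a_1}(T)-u_{a_2}(T)))}_\infty
\end{equation}
for all $a_1,a_2\in\cA_\kappa$ for which the distribution on the right is a bounded function.
\end{theorem}

Passing to $\e^{\lambda t}-u_a$ shows that one observation time also suffices in the planar problem \cite[Problem~8.1]{Ale20} when the source is $\lambda\e^{\lambda t}$. We do not treat nonsmooth inputs in Theorem~\ref{thm:no}, and we do not locate the regularity between $C^0$ and $C^{1,\alpha}$ at which uniqueness begins.

\subsection{Ideas of the proof}

For $n\ge3$, we first move $a_0$ slightly so that the gradient and the Hessian of the final state never vanish together. This uses transversality, as in \cite{Uhl}, but the data cannot be perturbed. To show that variations of the coefficient suffice, we insert a small inclusion with the double-porosity scaling of \cite{ADH}. The inclusion acts as a memory term, and Titchmarsh's convolution theorem shows that its effect is visible at time $T$.

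We then construct pairs of scalar coefficients whose elliptic equations, with two prescribed nearby sources, have a common solution. The construction is a convex integration scheme in the tradition of \cite{Nash,DS}; for continuity equations, compare \cite{CGSW,MS}. We make the pair depend continuously on the sources and on extra parameters, in such a way that a change of sign exchanges its two members.

It remains to match the sources with the true time derivatives at $T$. The difference of the two matching equations is odd under this exchange. A Borsuk--Ulam argument therefore gives a solution on a sphere in the parameter space, where the two coefficients are distinct. Only compactness of the nonlocal term is used. It need not be small, and no linearized operator has to be inverted.

For $n=2$, we split the final flux into pieces that each have one source region and one exit. Each piece has a circle-valued stream function, which forms measurable coordinates together with the final state. In these coordinates, the continuity equation is an ordinary differential equation. The resulting maximum principle replaces the integration by parts in \cite{LL}.

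\para{Organization of the paper} Section~\ref{sec:ref} constructs the reference coefficient. Theorem~\ref{thm:no} is proved in Section~\ref{sec:no}, and Theorem~\ref{thm:yes} in Section~\ref{sec:yes}.

\section{The final state and a nondegenerate reference}\label{sec:ref}

\subsection{The final-state equation}

Let $L_a=-\Div(a\nabla)$ with Dirichlet boundary conditions, and put $v_a=u_a(T)$ and $f_a=\partial_tu_a(T)$.

\begin{lemma}\label{lem:final}
There is $\gamma=\gamma(\Om,\kappa)\in(0,1)$ such that $a\mapsto f_a$ is continuous from $\cA_\kappa$, with the $L^1$ topology, to $C^\gamma(\cOm)$. One has $f_a=\partial_tg(T)$ on $\partial\Om$, and $v_a$ is the unique $H^1$ solution of
\begin{equation}\label{eq:final}
\Div(a\nabla v_a)=f_a\quad\text{in }\Om,\qquad v_a=g(T)\quad\text{on }\partial\Om.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a smooth extension of $g$ and put $F=L_a^{-1}(\Div(a\nabla G)-\partial_tG)\in C^\infty([0,T];H_0^1)$. Then
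\[
u_a(t)=G(t)+F(t)+\e^{-tL_a}(h-G(0)-F(0))-\int_0^t\e^{-sL_a}F'(t-s)\,ds.
\]
Hence, $u_a\in C^\infty([T/2,T];H^1)$, with bounds uniform in $\cA_\kappa$. This gives \eqref{eq:final} and shows that $\partial_tu_a$ solves the heat equation with boundary values $\partial_tg$. The De Giorgi--Nash estimates up to the boundary \cite[Chapter~III, Sections~8 and~10]{LSU} bound $\partial_tu_a$ uniformly in $C^{2\gamma}(\cOm\times[3T/4,T])$ for some $\gamma\in(0,1/2)$. If $a_k\to a$ in $L^1$, then $(a_k-a)\nabla u_a\to0$ in $L^2(\Om\times(0,T))$. The energy estimate gives $u_{a_k}\to u_a$ in $L^2$, and compactness gives $f_{a_k}\to f_a$ in $C^\gamma$.
\end{proof}

\subsection{Variation of the gradient at a point}

In the rest of this section, $n\ge3$, and $h$ and $g$ are not both equal to the same constant. Let $\cS$ be the set of positive functions in $a_0+C_c^\infty(\Om)$.

For $a\in\cS$, the solution $u_a$ is smooth on $\cOm\times[0,T]$ away from $\partial\Om\times\{0\}$. On finite-dimensional affine families in $\cS$, the map $a\mapsto v_a$ is real analytic with values in every $C^k(\cOm)$. Indeed, the energy solution is holomorphic in complex parameters near the real ones, and parabolic regularity gives locally uniform $C^k$ bounds. By the Gaussian bound of \cite{Aro} and local regularity, the Dirichlet heat kernel satisfies
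\begin{equation}\label{eq:gauss}
|\partial_x^\alpha\partial_y^\beta K_a(s,x,y)|\le C_{\alpha\beta}s^{-(n+|\alpha|+|\beta|)/2}\e^{-c|x-y|^2/s},\quad 0<s\le T.
\end{equation}
If $\tilde a$ is uniformly elliptic and $\tilde a-a$ has compact support in $\Om$, Duhamel's formula gives, for $x$ outside this support,
\begin{equation}\label{eq:duhamel}
v_{\tilde a}(x)-v_a(x)=\int_0^T\!\!\int_\Om(a-\tilde a)\nabla u_{\tilde a}(y,t)\cdot\nabla_yK_a(T-t,x,y)\,dy\,dt.
\end{equation}
Fix $x_0\in\cOm$ and a unit vector $e$. If $x_0\in\partial\Om$, we take $e$ to be the inward normal.

\begin{lemma}\label{lem:trap}
For every $a\in\cS$, there is $b\in C_c^\infty(\Om)$ such that $\xi\mapsto\partial_ev_{a+\xi b}(x_0)$ does not vanish identically near $\xi=0$.
\end{lemma}

\begin{proof}
Otherwise, analyticity gives $\partial_ev_a(x_0)=0$ for all $a\in\cS$. We show that then $\partial_tu_a=0$ for all $a\in\cS$. This implies $\Div(b\nabla h)=0$ for all $b\in C_c^\infty(\Om)$, so $h$ is constant and $g=h$, a contradiction.

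Fix $a\in\cS$. Write $u=u_a$, $Z(y,s)=e\cdot\nabla_xK_a(s,x_0,y)$, and $z(y,t)=Z(y,T-t)$. For $y\in\Om\setminus\{x_0\}$, $\mu>0$, and small $\rho>0$, let $\tilde a=\mu\rho^2$ in $B=B(y,\rho)$ and $\tilde a=a$ elsewhere. Approximating $\tilde a$ in $L^1$ by uniformly elliptic elements of $\cS$ that equal $a$ outside $2B$, we obtain from \eqref{eq:duhamel}
\begin{equation}\label{eq:trap}
\int_0^T\!\!\int_B(a-\tilde a)\nabla u_{\tilde a}\cdot\nabla z=0.
\end{equation}
We compute the limit of this identity as $\rho\to0$. Constants may depend on $\mu$ and $y$.

Put $w=u_{\tilde a}-u$. Let $\tilde w$ be an $H^1$ extension of $w|_{\Om\setminus B}$ into $B$ with $\norm{\nabla\tilde w}_{L^2(B)}\le C\norm{\nabla w}_{L^2(2B\setminus B)}$. Then
\[
\int_Ba\nabla u\cdot\nabla w=\int_Ba\nabla u\cdot\nabla\tilde w-\int_B(w-\tilde w)\partial_tu,\qquad \norm{w-\tilde w}_{L^2(B)}\le C\rho\norm{\nabla(w-\tilde w)}_{L^2(B)}.
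\]
The energy inequality therefore gives
\[
\mathcal E:=\int_0^T\!\!\int_\Om\tilde a|\nabla w|^2\le\int_0^T\!\!\int_B(a-\tilde a)\nabla u\cdot\nabla w\le C\rho^{n/2}\mathcal E^{1/2},
\]
so $\mathcal E\le C\rho^n$. Thus, $W_\rho(x,t)=\rho^{-1}\tilde w(y+\rho x,t)$, extended by zero, is bounded in $L^2(0,T;\dot H^1(\R^n))$. Also, $V_\rho(x,t)=w(y+\rho x,t)$ is bounded in $L^2(0,T;H^1(B_1))$, and its trace $\rho W_\rho$ tends to zero. Let $W$ and $V$ be weak limits along a subsequence. Then
\begin{equation}\label{eq:cell}
\partial_tV-\mu\Delta V=-\partial_tu(y,t)\quad\text{in }B_1\times(0,T),
\end{equation}
with zero initial and boundary values. For $\psi\in C_c^\infty(\R^n\times(0,T))$, test the equation for $u_{\tilde a}$ with $\rho^{1-n}\psi((\cdot-y)/\rho,t)$. The time-derivative term and the integral over $B$ are $O(\rho)$, so
\[
\int_0^T\!\!\int_{|x|>1}(\nabla u(y,t)+\nabla W)\cdot\nabla\psi\,dx\,dt=0.
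\]
This determines $W$ on $\{|x|\ge1\}$, independently of $\mu$.

The term containing $\tilde a$ explicitly in \eqref{eq:trap} is $O(\rho^{n+1})$. Since $\Div(a\nabla z)=-\partial_tz$,
\[
\int_Ba\nabla u_{\tilde a}\cdot\nabla z=\int_Ba\nabla u\cdot\nabla z+\int_{\partial B}aw\,\partial_\nu z+\int_Bw\,\partial_tz.
\]
After integration in time and division by $\rho^n$, the first two terms on the right have limits independent of $\mu$. Hence, so does the third. By \eqref{eq:cell}, its limit is
\[
I(\mu)=\int_0^Tk(\mu r)R(r)\,dr,\qquad R(r)=\bigl(\partial_sZ(y,\cdot)*\partial_tu(y,\cdot)\bigr)(T-r).
\]
Here $*$ is convolution on the half-line, and $k(r)=\int_{B_1}\e^{r\Delta}1\,dx$ is the Dirichlet heat content of $B_1$, which is positive and decays exponentially. Letting $\mu\to\infty$ shows that $I\equiv0$. For $0<\omega<1$, it follows that
\[
0=\int_0^\infty\mu^{\omega-1}I(\mu)\,d\mu=\int_0^\infty s^{\omega-1}k(s)\,ds\int_0^Tr^{-\omega}R(r)\,dr.
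\]
The last integral is holomorphic for $\operatorname{Re}\omega<1$. Hence, all moments of $R$ vanish, and $R=0$.

By Titchmarsh's theorem \cite{Tit}, if a convolution of integrable functions vanishes on $(0,T)$, then its factors vanish on intervals $(0,T_1)$ and $(0,T_2)$ with $T_1+T_2\ge T$. The function $Z(y,\cdot)$ is analytic on $(0,\infty)$ and tends to zero at $0$. Thus, $\partial_tu(y,\cdot)=0$ unless $Z(y,\cdot)\equiv0$.

Finally, $Z(y,s)=\sum_\lambda\e^{-\lambda s}\Phi_\lambda(y)$, where $\Phi_\lambda=\sum_{\lambda_j=\lambda}\partial_e\phi_j(x_0)\phi_j$ for an orthonormal eigenbasis $(\phi_j)$ of $L_a$. Some $\Phi_\lambda$ is nonzero. For $x_0\in\partial\Om$, this follows from Hopf's lemma for $\phi_1$. For $x_0\in\Om$, it holds because the expansion of a test function converges in $C^1$. By unique continuation, the zero set of this $\Phi_\lambda$ is nowhere dense. Therefore, $\partial_tu=0$.
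\end{proof}

Write $\dot v_b=\partial_\xi v_{a+\xi b}|_{\xi=0}$. The \emph{order} of a smooth function at a point is the least order of a nonzero derivative there.

\begin{lemma}\label{lem:jet}
Let $a\in\cS$, and suppose that $v_a-v_a(x_0)$ has finite order $N$ at $x_0$. There are $b\in C_c^\infty(\Om)$ and a multi-index $\alpha$ with $|\alpha|\le(N-3)_+$ such that $\partial^\alpha\partial_e\dot v_b(x_0)\ne0$.
\end{lemma}

\begin{proof}
After a rigid motion and a rescaling of time, $x_0=0$, $e=e_n$, and $a(0)=1$. Write $u=u_a$. Let $Q_0$ be the leading Taylor polynomial of $v_a-v_a(0)$, and let $Q(y,t)=\sum_kt^k\Delta^kQ_0(y)/k!$. Since $\partial_t^ku(T)=(\Div a\nabla)^kv_a$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\rho^{-N}\bigl(u(\rho y,T-\rho^2s)-v_a(0)\bigr)\to Q(y,-s),\qquad |\partial_y^\beta\nabla u(y,T-s)|\le C_\beta(|y|+\sqrt s)^{N-1-|\beta|}.
\end{equation}
The convergence holds with all derivatives as $\rho\to0$, and the bound holds for $s\le T/2$.

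Suppose that the conclusion fails. Call $D=\partial^\alpha\Delta^k$ \emph{admissible} if $\alpha_n=0$ and $|\alpha|+2k\le(N-3)_+$. By \eqref{eq:duhamel}, every admissible $D$ satisfies
\[
\int_0^T\nabla_y\partial_{x_n}D_xK_a(s,0,y)\cdot\nabla u(y,T-s)\,ds=0,\quad y\in\Om\setminus\{0\}.
\]
The integral over $[T/2,T]$ is smooth in $y\in\cOm$. Indeed, the $k$-fold time primitive $u^{[k]}$ of $u$ from $t=0$ has smooth boundary values and solves $\Div(a\nabla u^{[k]})=u^{[k-1]}-t^{k-1}h/(k-1)!$. Thus, $u^{[k]}\in C([0,T];H^{2k}(\Om))$, and we may integrate by parts $k$ times in $s$.

Apply $\partial_y^\beta$ with $|\beta|\ge N$, evaluate at $\rho y$ with $y_n>0$, and multiply by $\rho^{n+1+\operatorname{ord}D+|\beta|-N}$. The integral over $[T/2,T]$ then tends to zero. Let $\Gamma(y,s)$ be the Gaussian kernel of $\partial_s-\Delta$. The rescaled kernels $\rho^nK_a(\rho^2s,\rho x,\rho y)$ converge with their derivatives to $\Gamma(y-x,s)$ if $x_0\in\Om$, and to the Dirichlet kernel of the half-space otherwise. In both cases, $\partial_{x_n}D_x$ of the limit at $x=0$ is a nonzero multiple of $\partial_nD\Gamma$. By \eqref{eq:gauss}, \eqref{eq:taylor}, and dominated convergence, $\partial_nD\Gamma\perp Q$, where $z\perp H$ means that
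\[
\int_0^\infty\partial_y^\beta\bigl[\nabla z(y,s)\cdot\nabla H(y,-s)\bigr]\,ds=0\quad\text{for }y_n>0\text{ and all sufficiently large }|\beta|.
\]

Let $z$ be a derivative of $\Gamma$ and $H$ a caloric polynomial. If $z\perp H$ and $\partial_jz\perp H$, then $z\perp\partial_jH$ by the product rule. If $\Delta z\perp H$, then $z\perp\Delta H$ by integration by parts in $s$. By induction, $\partial_n\Gamma\perp DQ$ for every admissible $D$.

A homogeneous polynomial either has a nonzero tangential derivative or is a multiple of a power of $y_n$. We can therefore choose $D$ so that $H_0=DQ_0$ is nonzero and either has degree $m\in\{1,2,3\}$ or is a multiple of $y_n^4$. We have $\nabla DQ(y,-s)=\nabla H_0-s\nabla\Delta H_0$ and $s\partial_n\Gamma=-y_n\Gamma/2$. Moreover, $\int_0^\infty\Gamma\,ds$ is a multiple of $G=|y|^{2-n}$. Hence,
\[
M=\nabla\partial_nG\cdot\nabla H_0+\tfrac12\nabla(y_nG)\cdot\nabla\Delta H_0
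\]
is a polynomial on the half-space.

For $H_0=y_n^4$, one has $M=12y_nG+O(y_n^3)$ near $y_n=0$, away from the origin, which is impossible. For $m\le3$, the function $M$ is homogeneous of degree $m-1-n<0$, so $M=0$. Multiplication by $|y|^{n+2}/(2-n)$ gives
\[
|y|^2\partial_nH_0-nm\,y_nH_0+\tfrac12|y|^2\Bigl((m-2)y_n\Delta H_0+\frac{|y|^2}{2-n}\partial_n\Delta H_0\Bigr)=0.
\]
Since $|y|^2$ is irreducible, $H_0=|y|^2l$ with $l\ne0$ of degree $m-2$. Then $\Delta H_0=2(n+2m-4)l$. Dividing the identity by $|y|^2$ shows that $|y|^2$ divides $(2-2n)y_nl$ if $m=2$, and $(4-2n)y_nl$ if $m=3$. Both are impossible.
\end{proof}

\subsection{Choice of the reference}

\begin{lemma}\label{lem:sard}
Let $F(x,\xi)$ be a smooth vector-valued function on an open subset of $\R^n\times\R^k$. For almost every $\xi$, the following holds for all $x$. If $F$ has finite order $m$ at $(x,\xi)$, then $F(\cdot,\xi)$ has order $m$ at $x$.
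\end{lemma}

\begin{proof}
Suppose that the conclusion fails at $(x,\xi)$. Among the nonzero derivatives of order $m$ of the components of $F$, take one with the most $x$-derivatives. It contains a $\xi$-derivative. Removing that derivative gives a function $H$ with $H=0$, $\nabla_xH=0$, and $\nabla_\xi H\ne0$ at $(x,\xi)$. Hence, $\xi$ is a critical value of the projection of the hypersurface $\{H=0,\ \nabla_\xi H\ne0\}$ to $\R^k$. There are countably many choices of $H$, so Sard's theorem applies.
\end{proof}

\begin{proposition}\label{prop:ref}
There is $a_*\in\cS$, arbitrarily close to $a_0$ in the uniform norm, such that $v_*=v_{a_*}$ has the following properties.
\begin{enumerate}
\item[(i)] $|\nabla v_*|+|D^2v_*|>0$ on $\cOm$.
\item[(ii)] Zero is a regular value of $\partial_\nu v_*:\partial\Om\to\R$.
\item[(iii)] If \eqref{eq:G} holds, then every $v$ with the boundary values of $v_*$, and sufficiently close to $v_*$ in $C^2(\cOm)$, has the same finite number of critical points in $\Om$. These points depend continuously on $v$.
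\end{enumerate}
\end{proposition}

\begin{proof}
An upper bound on the order is an open condition. By Lemma~\ref{lem:trap}, analyticity, and compactness, there are finitely many $b_i\in C_c^\infty(\Om)$ such that $F(x,\xi)=\nabla v_{a_0+\sum\xi_ib_i}(x)$ has bounded order for $x\in\cOm$ and small $\xi$. Extend $F$ smoothly across $\partial\Om$. Lemma~\ref{lem:sard} gives $a$ near $a_0$ for which the largest order $N$ of $v_a-v_a(x)$ at $x\in\cOm$ is finite.

If $N\ge3$, Lemma~\ref{lem:jet} and compactness give a new family through $a$ for which $F$ has order at most $N-2$ on $\cOm$ for small $\xi$. Lemma~\ref{lem:sard} then lowers $N$. After finitely many small perturbations, $N\le2$. This is (i), and it persists under further small perturbations.

Lemma~\ref{lem:jet} now applies with $\alpha=0$. It gives a family with $\nabla_\xi\partial_\nu v\ne0$ on $\partial\Om$, and parametric transversality gives (ii). If $g(T)$ has finitely many critical points, we may also require $\partial_\nu v\ne0$ at each of them.

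Assume \eqref{eq:G}. We claim that there is a fixed open collar of $\partial\Om$ in $\Om$ that contains no critical point of any function that is $C^2$-close to $v_a$ and has the same boundary values. If $g(T)$ has finitely many critical points, this holds because $\nabla v_a\ne0$ on $\partial\Om$. If $g(T)$ is constant, use boundary normal coordinates near a zero of $\partial_\nu v_a$. By (ii), $\partial_n\partial_jv\ne0$ there for some $j<n$. Since $\partial_jv=0$ on the boundary, $\partial_jv\ne0$ at nearby interior points. This proves the claim.

At interior points, $e$ is arbitrary in Lemma~\ref{lem:jet}, so $b\mapsto\nabla\dot v_b(x)$ is onto $\R^n$. Transversality on the compact complement of the collar makes all critical points in $\Om$ nondegenerate. The inverse function theorem gives (iii).
\end{proof}

\section{Nonuniqueness in dimensions three and higher}\label{sec:no}

If $h$ and $g$ equal the same constant, then $u_a$ is independent of $a$. In that case, Theorem~\ref{thm:no} follows by applying the Borsuk--Ulam theorem to $\Lambda$ on a small $q$-dimensional sphere in $\cS$. We exclude this case and fix $a_*$ as in Proposition~\ref{prop:ref}, with $\norm{a_*-a_0}_\infty<\varepsilon/2$.

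Choose $\kappa$ with $2\kappa\le a_*\le(2\kappa)^{-1}$, take $\gamma$ from Lemma~\ref{lem:final}, and put
\[
Y=\{\varphi\in C^\gamma(\cOm):\ \varphi|_{\partial\Om}=0\},\qquad d(x)=\dist(x,\partial\Om).
\]
Let $Y_\varrho$ be the closed ball of radius $\varrho$ in $Y$, equipped with the uniform topology. It is a compact metric space. For $\chi\in Y_\varrho$, define $v^\chi$ by
\[
\Div(a_*\nabla v^\chi)=f_{a_*}+\chi\quad\text{in }\Om,\qquad v^\chi=g(T)\quad\text{on }\partial\Om.
\]
By the Schauder estimate and interpolation, $\chi\mapsto v^\chi$ is continuous from $Y_\varrho$ to $C^2(\cOm)$, and $\norm{v^\chi-v_*}_{C^2}\le C\varrho$.

\subsection{A weighted divergence equation}

\begin{lemma}\label{lem:div}
For small $\varrho$, the critical set of each $v^\chi$ has measure zero. Moreover, there are $J\in\mathbb N$ and continuous maps $X:Y_\varrho\times Y_1\to C(\cOm;\R^n)$ and $\ell:Y_\varrho\times Y_1\to\R^J$, linear in the second variable, such that
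\begin{equation}\label{eq:X}
|X(\chi,\varphi)|\le C|\nabla v^\chi|\min\{d^\gamma,\ |\varphi|+|\nabla v^\chi|^\gamma\},
\end{equation}
and $\Div X(\chi,\varphi)=\varphi$ in $\Om$ whenever $\ell(\chi,\varphi)=0$. Under \eqref{eq:G}, the condition $\ell(\chi,\varphi)=0$ also implies that $\varphi$ vanishes at the critical points of $v^\chi$.
\end{lemma}

\begin{proof}
Near each $x_0\in\cOm$, we choose $C^1$ coordinates $y$, continuous in $\chi$, such that $|y_1|\le C|\nabla v^\chi|$, and such that $y_n=d$ if $x_0\in\partial\Om$. If $\nabla v_*(x_0)\ne0$, fixed coordinates suffice. Otherwise, take $y_1=V\cdot\nabla v^\chi$ and keep the other coordinates fixed. By Proposition~\ref{prop:ref}, this gives a chart for a suitable constant vector $V$ at an interior point, and for $V=\nabla d$ at a boundary point. In each chart, the critical set lies in $\{y_1=0\}$.

Cover $\cOm$ by finitely many coordinate boxes, with the interior ones relatively compact in $\Om$. For small $\varrho$, a fixed partition of unity is subordinate to these boxes for all $\chi$. Split each box along $y_1=0$. After a reflection, each half is $I_1\times\dots\times I_n$, where $I_1$ has left endpoint $0$. In a boundary chart, $I_n$ also has left endpoint $0$.

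Let $\psi_0$ be the corresponding piece of $\varphi$, written as a density in $y$, and let $\psi_k$ be its integral over $I_1\times\dots\times I_k$. Fix $\eta_k\in C_c^\infty(I_k)$ with integral one, and set
\[
X_k(y)=\eta_1(y_1)\cdots\eta_{k-1}(y_{k-1})\int_{\inf I_k}^{y_k}\bigl(\psi_{k-1}(t,y_{k+1},\dots,y_n)-\eta_k(t)\psi_k(y_{k+1},\dots,y_n)\bigr)\,dt.
\]
This field is continuous and vanishes on all faces of the half-box. Its divergence telescopes to $\psi_0-\psi_n\eta_1\cdots\eta_n$. We pull it back by the Piola transformation, extend it by zero, and sum over all half-boxes to obtain $X$. The numbers $\psi_n$ are components of $\ell$. Under \eqref{eq:G}, we append the values of $\varphi$ at the critical points of $v^\chi$ in $\Om$.

Each piece of $X$ is $O(d^\gamma)$, since $|\varphi|\le d^\gamma$. This proves \eqref{eq:X} where $y_1\ge\min\supp\eta_1$, because $|\nabla v^\chi|$ is bounded below there. For smaller $y_1$, the only nonzero component is $\int_0^{y_1}\psi_0\,dt$. On the segment of integration, $|\varphi|\le C\min\{d(x)^\gamma,|\varphi(x)|+y_1^\gamma\}$, where $x$ is its endpoint. This proves \eqref{eq:X} in the remaining region.
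\end{proof}

\subsection{Convex integration with symmetric parameters}

Let $\cP$ be a compact metric space with a continuous involution $p\mapsto-p$. For functions on $\Om\times\cP$, parity refers to $p$ and derivatives refer to $x$. A \emph{state} consists of scalar functions $v,a,r$ and vector fields $\sigma,\tau$, where $v,\nabla v,a,\sigma$ are continuous and even, and $r,\tau$ are continuous and odd. Its \emph{defects} are
\[
R=\sigma-a\nabla v,\qquad S=\tau-r\sigma.
\]
When both vanish, $a(1\pm r)\nabla v=\sigma\pm\tau$.

\begin{lemma}\label{lem:ci}
There are $\delta_0,C_0>0$, depending only on $n\ge3$ and $\kappa$, with the following property. Let $O\subset\Om\times\cP$ be open, symmetric, and relatively compact, and let $\delta:\overline O\to(0,\delta_0]$ be continuous and even. Suppose that a state satisfies $\kappa\le a\le\kappa^{-1}$ and $\nabla v\ne0$ on $\overline O$, and that
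\begin{equation}\label{eq:defect}
R,S\text{ have compact support in }O,\qquad |R|\le\delta^2|\nabla v|,\qquad |S|\le\delta^3|\nabla v|.
\end{equation}
Then there is a state with zero defects that agrees with the given one outside $O$ and satisfies
\begin{equation}\label{eq:change}
\begin{gathered}
\Div\sigma'=\Div\sigma,\qquad\Div\tau'=\Div\tau,\\
|a'-a|+|r'-r|\le C_0\delta,\qquad|\nabla v'-\nabla v|\le C_0\delta|\nabla v|.
\end{gathered}
\end{equation}
For finitely many given $\psi_i\in C_c(\Om)$, the integrals $\int_\Om(r'-r)\psi_i\,dx$ can be made arbitrarily small, uniformly in $p$.
\end{lemma}

\begin{proof}
We describe a stage that changes the state on a compact subset of $O$, satisfies \eqref{eq:change} with some constant, and produces \eqref{eq:defect} with $\delta/2$ in place of $\delta$. Its constants are uniform for $\kappa/2\le a\le2/\kappa$. If $\delta_0$ is small, the stage can be iterated, with $a$ in this range and $|\nabla v|$ comparable to its initial value. The states then converge uniformly to the required one.

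We write $\approx$ when the difference has compact support in $O$ and can be made uniformly as small as desired in the current step. We use the following observation. Let $F\in C_c(O;\R^n)$ and $k\in\R^n\setminus\{0\}$ satisfy $F\cdot k=0$. Then there is a continuous divergence-free field $Z\approx F\cos(\lambda k\cdot x)$, of the same parity as $F$, for all large $\lambda$. Indeed, mollify $F$ in $x$ and take
\begin{equation}\label{eq:wave}
Z_i=\sum_j\partial_j\Bigl[(F_ik_j-k_iF_j)\frac{\sin(\lambda k\cdot x)}{\lambda|k|^2}\Bigr].
\end{equation}

\emph{Step 1: reduction of $S$.} Let $S_1,\dots,S_n$ be the components of $S$ at the start of the stage. Choose an even $\zeta\in C_c(O;[0,1])$ equal to $1$ on $\supp S$. For $i=1,\dots,n$ in turn, put
\[
A=\zeta\delta^2|\nabla v|,\qquad B=\frac{S_i}{\delta^2|\nabla v|},
\]
so that $AB=S_i$ and $|B|\le\delta$. Choose finitely many continuous functions $\omega_j$ on the unit sphere with $\sum\omega_j^2=1$, whose supports have arbitrarily small diameter and overlap at most $C(n)$ times. Since $n\ge3$, there are nonzero vectors $k_j$, of distinct lengths, such that $k_j$ is orthogonal both to $e_i$ and to some point of $\supp\omega_j$. Define the even function
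\[
\theta=\sqrt2\sum_j\omega_j(\sigma/|\sigma|)\cos(\lambda k_j\cdot x).
\]
Then $|\theta|\le C(n)$, and
\[
(r+B\theta)(\sigma+A\theta e_i)=r\sigma+S_ie_i+W,\qquad W=rA\theta e_i+B\theta\sigma+S_i(\theta^2-1)e_i.
\]
The function $\theta^2-1$ is a finite sum of waves with the nonzero wave vectors $2k_j$ and $k_j\pm k_l$, $j\ne l$. All of them are orthogonal to $e_i$. In the $j$th term of $B\theta\sigma$, we may replace $\sigma$ by its projection onto $k_j^\perp$, with an arbitrarily small error. Thus, \eqref{eq:wave} gives divergence-free corrections such that
\[
\sigma'\approx\sigma+A\theta e_i,\qquad\tau'\approx\tau+W.
\]
With $r'=r+B\theta$, we obtain $S'\approx S-S_ie_i$. The integrals $\int B\theta\psi\,dx$, for $\psi\in C_c(\Om)$, tend to zero as $\lambda\to\infty$, uniformly on the compact space $\cP$. This gives the last assertion of the lemma.

During these $n$ steps, $a$ and $v$ are unchanged and $|R|\le C\delta^2|\nabla v|$. In particular, $\sigma\ne0$ on $\overline O$, as was needed to define $\theta$. At the end, $S\approx0$.

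\emph{Step 2: reduction of $R$.} With $E=\nabla v$, put
\[
M=\frac{R\otimes E+E\otimes R}{a|E|^2}-\frac{(R\cdot E)\,E\otimes E}{a|E|^4}.
\]
Then $M$ is symmetric, $R=aME$, and $|M|\le C\delta^2$. Let $\nu_1,\dots,\nu_{n^2}$ be the vectors $e_i$ and $(e_i\pm e_l)/\sqrt2$, $i<l$. The projections $\Pi_j=I-\nu_j\otimes\nu_j$ span the symmetric matrices and have sum $(n^2-n)I$. Expand $M$ linearly in the $\Pi_j$ and add $C|M|$ to each coefficient. This gives
\begin{equation}\label{eq:M}
M=\sum_{j=1}^{n^2}\mu_j\Pi_j-\mu_0I,\qquad0\le\mu_j\le C\delta^2,
\end{equation}
with even $\mu_j\in C_c(O)$. Define $0\le t_j\le C\delta$ by $(1-t_j^2)^{-1/2}=1+\mu_j$.

For $j=1,\dots,n^2$ in turn, write $c=\cos(\lambda\nu_j\cdot x)$ with a new large $\lambda$, and set
\[
a'=\frac a{1+t_jc},\qquad v'=v+\lambda^{-1}H\sin(\lambda\nu_j\cdot x),
\]
where $H$ is a mollification of $t_j\nu_j\cdot\nabla v$. Here $a$ and $v$ have their current values. Then $\nabla v'\approx\nabla v+t_jc(\nu_j\cdot\nabla v)\nu_j$, so
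\[
a'\nabla v'\approx a\nabla v+\mu_ja\Pi_j\nabla v+W,\qquad W=\Bigl(\frac1{1+t_jc}-1-\mu_j\Bigr)a\Pi_j\nabla v.
\]
The mean of $(1+t_j\cos s)^{-1}$ over a period is $1+\mu_j$. Hence, $W$ is a uniformly convergent cosine series without constant term, with amplitudes orthogonal to $\nu_j$. By \eqref{eq:wave}, there are divergence-free corrections with $\sigma'\approx\sigma+W$ and $\tau'\approx\tau+rW$. Consequently, $R'\approx R-\mu_ja\Pi_j\nabla v$ and $S'\approx S$.

Finally, replace $a$ by $(1-\mu_0)a$, which adds $\mu_0a\nabla v$ to $R$. Throughout Step~2, the relative changes of $a$ and $\nabla v$ are $O(\delta)$. By \eqref{eq:M}, the final defect satisfies $|R|\le C\delta^3|\nabla v|$, and $S\approx0$. For small $\delta_0$, this is \eqref{eq:defect} with $\delta/2$. Every step preserves the required parities.
\end{proof}

We now put $m=J+q+1$ and take
\[
\cP=Y_\varrho\times Y_1\times\{s\in\R^m:|s|\le1\},\qquad-(\chi,\varphi,s)=(\chi,-\varphi,-s).
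\]
After decreasing $\varrho$, there is a closed ball in $\Om$ on which $|\nabla v^\chi|\ge c>0$ for all $\chi$. Fix smooth functions $\psi_1,\dots,\psi_m$ that are supported in this ball and orthonormal in $L^2$.

\begin{proposition}\label{prop:family}
For all small $\eta>0$, there is a map $A:\cP\to\cA_\kappa$, continuous in $L^1$, with the following properties for every $p=(\chi,\varphi,s)$.
\begin{enumerate}
\item[(i)] There is $v\in v^\chi+H_0^1(\Om)$ with $\Div(A(\pm p)\nabla v)=f_{a_*}+\chi\pm\eta\Div X(\chi,\varphi)$.
\item[(ii)] The function $A(p)$ is continuous on $\{x\in\Om:\nabla v^\chi(x)\ne0\}$, and
\[
|A(p)-a_*|^3\le C\eta\min\{d^\gamma,\ |\varphi|+|\nabla v^\chi|^\gamma\}.
\]
\item[(iii)] If $|s|=1$, then $A(p)\ne A(-p)$ in $L^\infty(\Om)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\omega(x,p)=d(x)|\nabla v^\chi(x)|$ and $O_j=\{2^{-j-1}<\omega<2^{-j+1}\}$, $j\in\Z$. These sets are empty for $j$ below some index, they are relatively compact in $\Om\times\cP$, and each point lies in at most two of them. Let $\zeta_j=\zeta(2^j\omega)\in C_c(O_j)$ be a partition of unity on $\{\omega>0\}$. On this set, define
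\[
\delta^3=C_1\eta\bigl(|X|/|\nabla v^\chi|+\omega\bigr).
\]
Start from $v=v^\chi$, $a=a_*$, $\sigma=a_*\nabla v^\chi$, $r=0$, and $\tau=0$. For each $j$ in increasing order, add $\eta\zeta_jX$ to $\tau$ and $\eta\zeta_j\sum s_i\psi_i$ to $r$. The resulting defects are
\[
R=0,\qquad S=\eta\zeta_j\Bigl(X-\sigma\sum s_i\psi_i\Bigr).
\]
Remove them by Lemma~\ref{lem:ci} in $O_j$. As long as $\kappa\le a\le\kappa^{-1}$ and $|\nabla v-\nabla v^\chi|\le|\nabla v^\chi|/2$, condition \eqref{eq:defect} holds for a fixed large $C_1$, because $|\psi_i|\le C\omega$. Each point is changed at most twice, so these bounds persist if $\eta$ is small.

The construction is locally finite on $\{\omega>0\}$ and changes nothing on $\{\omega=0\}$. Hence, all the functions converge pointwise and boundedly. The partial sums of $v-v^\chi$ have compact support and bounded gradients, so $v-v^\chi\in H_0^1(\Om)$. The limit has zero defects, $\Div\sigma=f_{a_*}+\chi$, and $\Div\tau=\eta\Div X$. For the last identity, note that $X=0$ on $\{\omega=0\}$.

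Set $A(p)=a(1+r)$, so that $A(-p)=a(1-r)$. This gives (i). Since $|a-a_*|+|r|\le C\delta$, assertion (ii) follows from \eqref{eq:X}. For fixed $p$, almost every $(x,p)$ lies in the open set $\{\omega>0\}$, where $A$ is jointly continuous. Dominated convergence gives continuity in $L^1$. Finally, the last assertion of Lemma~\ref{lem:ci} lets us keep the vector $(\int r\psi_i\,dx)_i$ within $\eta/2$ of $\eta s$. This proves (iii).
\end{proof}

\subsection{Matching the time derivatives}

The next lemma combines a fixed point in the even variable with an antipodal coincidence in the odd ones.

\begin{lemma}\label{lem:bu}
Let $E,F:\cP\to Y$ be continuous for the norm of $Y$, and let $H:\cP\to\R^{m-1}$ be continuous. Suppose that $E$ is even with $\norm E_Y\le\varrho$, and that $F$ and $H$ are odd. Then there is $p=(\chi,\varphi,s)\in\cP$ with
\[
\chi=E(p),\qquad\varphi=F(p),\qquad H(p)=0,\qquad\max\{\norm\varphi_Y,|s|\}=1.
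\]
\end{lemma}

\begin{proof}
First suppose that $E$ and $F$ take values in a finite-dimensional subspace $V\subset Y$. Give $Z=V\times\R^m$ a Euclidean norm $|\cdot|$, and let $\pi$ be the radial retraction of $V$ onto $V\cap Y_\varrho$. For $z\in Z\setminus\{0\}$, let $(\varphi,s)$ be the positive multiple of $z$ with $\max\{\norm\varphi_Y,|s|\}=1$. For a linear map $M:Z\to V$, set
\[
p=\bigl(\pi(Mz/|z|^2),\varphi,s\bigr),\qquad\Psi(M,z)=\bigl(M-E(p)\otimes z,\ |z|(\varphi-F(p)),\ |z|H(p)\bigr).
\]
With $\Psi(M,0)=(M,0,0)$, the map $\Psi$ is continuous and odd. The dimension of its target is one less than that of its domain. By the Borsuk--Ulam theorem, it has a zero $(M,z)\ne0$, and necessarily $z\ne0$. Then $Mz/|z|^2=E(p)$, which is fixed by $\pi$. Thus, $p$ is the required point.

In general, the ranges of $E$ and $F$ are compact in $Y$. Compose these maps with Schauder projections and take the even and odd parts, respectively. This gives uniform approximations of finite rank that satisfy the hypotheses. The corresponding points $p_k$ have a subsequence converging to some $p\in\cP$. Along it, $\chi_k\to E(p)$ and $\varphi_k\to F(p)$ in the norm of $Y$. Hence, all four conditions pass to the limit.
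\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
With $A$ from Proposition~\ref{prop:family}, define
\begin{gather*}
E(p)=\frac{f_{A(p)}+f_{A(-p)}}2-f_{a_*},\qquad F(p)=\frac{f_{A(p)}-f_{A(-p)}}{2\eta},\\
H(p)=\bigl(\ell(\chi,\varphi),\ \Lambda(A(p))-\Lambda(A(-p))\bigr).
\end{gather*}
By Lemma~\ref{lem:final}, the maps $E$ and $F$ are continuous into $Y$. We fix $\eta$ so small that $\norm{A(p)-a_*}_\infty<\varepsilon/2$ and $\norm{E(p)}_Y\le\varrho$ for all $p$. This is possible by Proposition~\ref{prop:family}(ii) and the continuity of $a\mapsto f_a$ at $a_*$.

Let $p$ be given by Lemma~\ref{lem:bu}, and put $a_1=A(p)$ and $a_2=A(-p)$. Since $\ell(\chi,\varphi)=0$, the function $v$ in Proposition~\ref{prop:family}(i) satisfies
\[
\Div(A(\pm p)\nabla v)=f_{a_*}+E(p)\pm\eta F(p)=f_{A(\pm p)},\qquad v|_{\partial\Om}=g(T).
\]
Uniqueness in \eqref{eq:final} gives $u_{a_1}(T)=v=u_{a_2}(T)$. Also, $\Lambda(a_1)=\Lambda(a_2)$.

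If $a_1=a_2$, then $\varphi=F(p)=0$. Hence, $|s|=1$, contrary to Proposition~\ref{prop:family}(iii). The boundary behavior follows from Proposition~\ref{prop:family}(ii), since $a_*=a_0$ near $\partial\Om$. Under \eqref{eq:G}, the function $\varphi$ vanishes at every critical point of $v^\chi$. The same estimate then shows that $a_1$ and $a_2$ are continuous at these points as well.
\end{proof}

\section{Global recovery in the plane}\label{sec:yes}

In this section, $n=2$. The main step is the following maximum principle for the coefficient.

\begin{proposition}\label{prop:max}
Let $a\in\cA_\kappa$, and let $P\in H_0^1(\Om)$ solve $L_aP=f$, where $f\in L^\infty(\Om)$ and $f\ge\nu>0$. If $w,q\in L^\infty(\Om)$ satisfy $-\Div(wa\nabla P)=q$ in $\Om$, then $\norm w_\infty\le\norm q_\infty/\nu$.
\end{proposition}

The function $P$ is continuous on $\cOm$ and positive in $\Om$, and we extend it by zero. Put
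\[
\sigma=-a\nabla P,\qquad G=a|\nabla P|^2=-\sigma\cdot\nabla P.
\]
The use of stream functions below follows the viewpoint of \cite{ABC,BG}. Since $\sigma$ has a source and may be unbounded, we give a direct proof.

\subsection{Decomposition of the flux}

\begin{lemma}\label{lem:nonzero}
One has $G>0$ almost everywhere in $\Om$.
\end{lemma}

\begin{proof}
Suppose that $x\in\Om$ is a density point of $\{\sigma=0\}$. For $k=1,2$, let $m_k(\rho)$ be the $L^k$ mean of $|\sigma|$ on $B(x,\rho)$. The Caccioppoli and Sobolev--Poincar\'e inequalities give $m_2(\rho)\le Cm_1(2\rho)+C\rho$. The density assumption gives $m_1(\rho)\le o(1)m_2(\rho)$. Iteration yields $m_2(\rho)=O(\rho)$, and hence $m_1(\rho)=o(\rho)$. However, testing $\Div\sigma=f$ with a cutoff gives $m_1(\rho)\ge c\nu\rho$.
\end{proof}

Fix $\epsilon>0$ and a square grid on each square of which $P$ oscillates by at most $\epsilon$. Let $i$ run over the pairs $(Q_i,\Gamma_i)$, where $Q_i$ is a closed square meeting $\Om$ and $\Gamma_i$ is a component of $\partial\Om$.

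\begin{lemma}\label{lem:split}
There are bounded functions $\theta_i,f_i\ge0$ on $\Om$ with $\sum\theta_i=1$, $\sum f_i=f$, and $\supp f_i\subset Q_i$, whose extensions by zero satisfy $\Div(\theta_i\sigma)=f_i$ in $\R^2\setminus\Gamma_i$.
\end{lemma}

\begin{proof}
First suppose that $a$ is smooth and $f=\sum_Qf_Q$, with each $f_Q$ smooth and positive on $\cOm$. The backward flow $\phi_{-s}$ of $\sigma$ increases $P$, so it stays in $\Om$. Put
\[
\theta_Q(x)=\int_0^\infty f_Q(\phi_{-s}x)\exp\Bigl(-\int_0^sf(\phi_{-t}x)\,dt\Bigr)ds.
\]
These functions are nonnegative, have sum $1$, and satisfy $\sigma\cdot\nabla\theta_Q+f\theta_Q=f_Q$ along trajectories. Since $\Div\sigma$ is bounded below by a positive constant, almost every forward trajectory leaves $\Om$. By Hopf's lemma, $\sigma$ points strictly outwards on $\partial\Om$. Hence, the set $\Om_\Gamma$ of points whose trajectories leave through $\Gamma$ is open, is a union of trajectories, and stays away from the other boundary components. Therefore, $\Div(\one_{\Om_\Gamma}\theta_Q\sigma)=\one_{\Om_\Gamma}f_Q$ in $\R^2\setminus\Gamma$.

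In general, approximate $a$ within $\cA_\kappa$, and each $f\one_Q$, boundedly and almost everywhere by smooth positive functions. The fields $\sigma$ converge in $L^2$. Weak-$*$ limits of $\one_{\Om_\Gamma}\theta_Q$ and $\one_{\Om_\Gamma}f_Q$ have the required properties.
\end{proof}

Put
\[
t_i=\min_{Q_i}P,\qquad U_i=\{x\in\Om:P(x)<t_i\},\qquad E_i=U_i\cap\{\theta_i>0\},\qquad E^\epsilon=\bigcup_iE_i.
\]
Testing the $i$th equation with $(P-t_i)_+$ gives $\int_{\{P\ge t_i\}}\theta_iG\le\epsilon\int f_i$. Summation gives $\int_{\Om\setminus E^\epsilon}G\le\epsilon\int f$. By Lemma~\ref{lem:nonzero},
\begin{equation}\label{eq:exhaust}
|\Om\setminus E^\epsilon|\to0\quad\text{as }\epsilon\to0.
\end{equation}

\begin{lemma}\label{lem:chain}
If $w\in L^\infty(U_i)$ and $\Div(w\sigma)=q\in L^2(U_i)$, then
\[
\Div(\one_{E_i}w\sigma)=\one_{E_i}q,\qquad\Div(\one_{E_i}w_+\sigma)=\one_{E_i\cap\{w>0\}}q\quad\text{in }U_i.
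\]
\end{lemma}

\begin{proof}
Put $m=\int f_i$, and omit the index $i$ from $Q,\Gamma,\theta,t,U,E$. We may assume that $t>0$, so $Q\subset\Om$. We may also assume that $m>0$, since otherwise testing with $P$ gives $\theta=0$.

The divergence of $\theta\sigma$ in $\R^2$ is supported on the connected sets $Q$ and $\Gamma$, with total masses $m$ and $-m$. Its flux across a closed curve avoiding these sets therefore belongs to $m\Z$. Hence, there is $\psi:U\to\R/m\Z$, with local lifts in $H^1$, such that $\nabla^\perp\psi=\theta\sigma$. Consider
\[
\Phi=(P,\psi):U\to\mathcal C=(0,t)\times\R/m\Z,
\]
with coordinates $(s,y)$ on $\mathcal C$. One has $\sigma\cdot\nabla\psi=0$ and $|\det D\Phi|=\theta G$.

We claim that
\begin{equation}\label{eq:push}
\Phi_\#(\theta G\,dx)=ds\,dy.
\end{equation}
Let $\xi\in C_c^\infty(0,t)$ and $\Xi(s)=\int_0^s\xi$. Testing with $\Xi(P)$ gives $\int\xi(P)\theta G=m\int\xi$. For $k\in\Z\setminus\{0\}$, the field $\e^{2\pi\mathrm ik\psi/m}\theta\sigma$ is a multiple of $\nabla^\perp\e^{2\pi\mathrm ik\psi/m}$. It is thus orthogonal to $\nabla\Xi(P)$, which is curl-free and compactly supported in $U$. So $\int\xi(P)\e^{2\pi\mathrm ik\psi/m}\theta G=0$, and \eqref{eq:push} follows.

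After removing a null set from $U$, the area formula $\int_A|\det D\Phi|=\int_{\mathcal C}\#(A\cap\Phi^{-1}(s,y))\,ds\,dy$ holds for all measurable $A$; see \cite{Haj}. By \eqref{eq:push}, the map $\Phi:E\to\mathcal C$ is a bijection up to null sets, and almost all of $U\setminus E$ is mapped into a null set.

Test $\Div(w\sigma)=q$ with $\eta\circ\Phi$, where $\eta\in C_c^\infty(\mathcal C)$. This gives
\begin{equation}\label{eq:ode}
\partial_s\Phi_\#(wG\,dx)=-\Phi_\#(q\,dx).
\end{equation}
This identity remains valid when both measures are multiplied by a bounded Borel function of $y$.

First take $w=1$, and write \eqref{eq:ode} as $\partial_s\mu=-\mu'$. Since $G>0$, we have $\mu'\ll\mu$. Let $N\subset\R/m\Z$ be a Borel null set carrying the singular part of the $y$-marginal of $\mu$. Disintegrate both measures on $\{y\notin N\}$ with respect to $dy$. On almost every line, the derivative of $\mu_y$ is a finite measure, so $\mu_y$ has a density. Hence, $\mu$ is absolutely continuous on $\{y\notin N\}$. It follows that $\psi\in N$ almost everywhere on $U\setminus E$. By \eqref{eq:push}, $\psi\notin N$ almost everywhere on $E$.

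We may therefore insert $\one_E$ on both sides of \eqref{eq:ode}. Using the inverse of $\Phi|_E$, we obtain
\[
\partial_sW=-F,\qquad W=\frac w\theta\circ\Phi^{-1}\in L^1(\mathcal C),\qquad F=\frac q{\theta G}\circ\Phi^{-1}\in L^1(\mathcal C).
\]
Thus, $W$ is absolutely continuous on almost every line, and $\partial_sW_+=-\one_{\{W>0\}}F$.

Apply this with $\zeta w$ and $\zeta q+w\sigma\cdot\nabla\zeta$ in place of $w$ and $q$, where $0\le\zeta\in C_c^\infty(U)$. Then $W$ vanishes near $s=0$ and $s=t$. Integration over $\mathcal C$ shows that $\zeta q+w\sigma\cdot\nabla\zeta$ has integral zero over $E$ and over $E\cap\{\zeta w>0\}$. This function vanishes where $\zeta=0$, so both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
It suffices to show that $q\le0$ implies $w\le0$, since this can be applied to $\pm w-\norm q_\infty/\nu$. By scaling, assume that $|w|\le1$.

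Order the indices so that $t_1\ge t_2\ge\cdots$, and put $D_i=E_i\setminus\bigcup_{j<i}E_j$. Since $U_i\subset U_j$ for $j<i$, the first identity in Lemma~\ref{lem:chain} lets us multiply the equations in $U_i$ successively by $1-\one_{E_j}$, $j<i$. One more application gives
\[
\Div(\one_{D_i}w_+\sigma)=\one_{D_i\cap\{w>0\}}q\le0,\qquad\Div(\one_{D_i}\sigma)=\one_{D_i}f\quad\text{in }U_i.
\]
Test these equations with functions of $P$. The measures $P_\#(\one_{D_i}w_+G\,dx)$ and $P_\#(\one_{D_i}G\,dx)$ have densities $0\le A_i\le B_i$ on $(0,t_i)$, where $A_i$ is nondecreasing and $B_i'=-P_\#(\one_{D_i}f\,dx)$. For almost all $s<s'<t_i$, we have $A_i(s)\le B_i(s')$. Letting $s'\to t_i$ yields
\[
A_i(s)\le B_i(s)-\int_{D_i\cap\{P>s\}}f.
\]
For $s>t_i$, all three terms are zero. Testing $L_aP=f$ with functions of $P$ shows that $P_\#(G\,dx)$ has density $\int_{\{P>s\}}f$, which bounds $\sum_iB_i(s)$. Therefore, $\sum_iA_i(s)\le\int_{\Om\setminus E^\epsilon}f$. Integration in $s$ gives
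\[
\int_{E^\epsilon}w_+G\le\norm P_\infty\int_{\Om\setminus E^\epsilon}f.
\]
By \eqref{eq:exhaust} and Lemma~\ref{lem:nonzero}, $w_+=0$.
\end{proof}

\subsection{Pairwise comparison and choice of the rate}

\begin{lemma}\label{lem:semigroup}
There are $c_0,C>0$, depending only on $\Om,\kappa,T$, such that, for $a,a_1,a_2\in\cA_\kappa$,
\[
1-\e^{-tL_a}1\ge c_0\quad\text{for }t\ge T/2,\qquad\norm{\e^{-TL_{a_1}}1-\e^{-TL_{a_2}}1}_\infty\le C\norm{a_1-a_2}_\infty.
\]
\end{lemma}

\begin{proof}
Extend $a$ by $1$ to $\R^2$. The whole-plane heat kernel has mass one and dominates the Dirichlet kernel. By the Gaussian lower bound of \cite{Aro}, its mass outside $\Om$ at time $T/2$ is at least $c_0$, for every pole in $\Om$. Since $\e^{-tL_a}1$ decreases in $t$, the first assertion follows.

Put $b=a_1-a_2$, $w_j=\e^{-TL_{a_j}}1$, and $R_j=(\zeta-L_{a_j})^{-1}$. On the rays $\arg\zeta=\pm\pi/4$, the spectral theorem gives $\norm{\nabla R_j}_{2\to2}\le C|\zeta|^{-1/2}$. The resolvent identity and duality then give $\norm{R_1-R_2}_{2\to2}\le C\norm b_\infty/|\zeta|$. Integrating against $\zeta\e^{-T\zeta}$ along these rays, we obtain
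\[
\norm{L_{a_1}w_1-L_{a_2}w_2}_2\le C\norm b_\infty.
\]
By Meyers' theorem \cite{Mey}, there is $p>2$ such that $L_a^{-1}:W^{-1,p}\to W_0^{1,p}$ is bounded uniformly in $\cA_\kappa$. In the plane, $L^2\subset W^{-1,p}$ and $W_0^{1,p}\subset L^\infty$. Since $\norm{L_{a_2}w_2}_2\le C$, we have $\norm{\nabla w_2}_p\le C$. The second assertion now follows from
\[
L_{a_1}(w_1-w_2)=L_{a_1}w_1-L_{a_2}w_2+\Div(b\nabla w_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
For $h=1$ and $g=\e^{\lambda t}$, Duhamel's formula gives
\[
v_a=1+\int_0^T\lambda\e^{\lambda s}\bigl(1-\e^{-(T-s)L_a}1\bigr)\,ds,\qquad f_a=\lambda\bigl(v_a-\e^{-TL_a}1\bigr).
\]
Restricting the integral to $s\le T/2$ and using Lemma~\ref{lem:semigroup}, we obtain $f_a\ge c_0\lambda\e^{\lambda T/2}$.

Put $b=a_1-a_2$ and $z=v_{a_1}-v_{a_2}\in H_0^1(\Om)$, and suppose that $L_{a_1}z\in L^\infty(\Om)$. By \eqref{eq:final},
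\[
\Div(b\nabla v_{a_2})=f_{a_1}-f_{a_2}+L_{a_1}z=(L_{a_1}+\lambda)z-\lambda\bigl(\e^{-TL_{a_1}}1-\e^{-TL_{a_2}}1\bigr).
\]
Apply Proposition~\ref{prop:max} with $a=a_2$, $P=\e^{\lambda T}-v_{a_2}$, $f=f_{a_2}$, and $w=b/a_2$. Together with Lemma~\ref{lem:semigroup}, it gives
\[
\kappa c_0\lambda\e^{\lambda T/2}\norm b_\infty\le\norm{(L_{a_1}+\lambda)z}_\infty+C\lambda\norm b_\infty.
\]
Choose $\lambda_0>0$ with $\kappa c_0\e^{\lambda_0T/2}\ge2C$. For $\lambda\ge\lambda_0$, the last term is absorbed. Since $L_{a_1}^{-1}$ is bounded on $L^\infty(\Om)$ uniformly in $\cA_\kappa$, this proves \eqref{eq:stab}. In particular, $z=0$ implies $a_1=a_2$.
\end{proof}

\end{document}
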